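\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}

\title[2D internal waves at a Diophantine frequency]{2D internal waves at a Diophantine frequency:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Li's theorem on periodically forced internal waves in a planar aquarium. If the chess billiard has Diophantine rotation number, then the spectral measure vanishes to infinite order at the forcing frequency and the energy stays bounded. An identity for two involutions reduces the theorem to a single cohomological equation, which shortens the argument of Colin de Verdi\`ere and Li. Both earlier proofs also quote the Herman--Yoccoz theorem. We derive it in a few pages from Denjoy's theorem, with one Fourier estimate in place of the usual bootstrap.
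\end{abstract}

\maketitle

\section{Introduction}

A fluid whose density grows with depth resists vertical displacement, and the resulting oscillations are called internal waves. In a closed tank, their long time behavior is decided by the way characteristic lines bounce between the walls. If these lines approach an attracting cycle, a periodic force concentrates the motion along that cycle \cite{ML,CS,DWZ}. Li \cite{Li} proved that the energy stays bounded if instead the bounces have Diophantine rotation number. The purpose of this note is to prove his result by elementary means.

Let $\Omega\subset\R^2$ be the tank and $\lambda_0\in(0,1)$ the forcing frequency. The stream function solves
\begin{equation}\label{eq:waves}
(\partial_t^2\Delta+\partial_{x_2}^2)u=f(x)\cos\lambda_0t,\qquad
u|_{t=0}=\partial_tu|_{t=0}=0,\qquad u|_{\partial\Omega}=0.
\end{equation}
Write $\Delta_\Omega:H^1_0(\Omega)\to H^{-1}(\Omega)$ for the Dirichlet Laplacian, and set
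\[
P:=\partial_{x_2}^2\Delta_\Omega^{-1},\qquad
\langle w,w'\rangle_{H^{-1}}:=\langle\nabla\Delta_\Omega^{-1}w,\nabla\Delta_\Omega^{-1}w'\rangle_{L^2}.
\]
For $u,u'\in H_0^1(\Omega)$ we have $\langle P\Delta u,\Delta u'\rangle_{H^{-1}}=\langle\partial_{x_2}u,\partial_{x_2}u'\rangle_{L^2}$. Hence $P$ is self-adjoint on $H^{-1}(\Omega)$ and $0\le P\le1$. In terms of $w=\Delta_\Omega u$, problem \eqref{eq:waves} is the ordinary differential equation
\begin{equation}\label{eq:ode}
w''+Pw=f\cos\lambda_0t,\qquad w(0)=w'(0)=0,
\end{equation}
which has a unique solution because $P$ is bounded.

\subsection{Assumptions on $\Omega$ and $\lambda_0$}
The set $\Omega$ is open, bounded and simply connected, with $C^\infty$ boundary. By $C^\infty(\overline\Omega)$ we mean the restrictions to $\overline\Omega$ of smooth functions on $\R^2$. The stationary operator and its characteristic coordinates are
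\[
P(\lambda_0):=(1-\lambda_0^2)\partial_{x_2}^2-\lambda_0^2\partial_{x_1}^2,\qquad
\ell^\pm(x):=\pm\frac{x_1}{\lambda_0}+\frac{x_2}{\sqrt{1-\lambda_0^2}}.
\]

\begin{definition}
The domain $\Omega$ is \emph{$\lambda_0$-simple} if each of $\ell^+|_{\partial\Omega}$ and $\ell^-|_{\partial\Omega}$ has exactly two critical points, both nondegenerate.
\end{definition}

In that case, exchanging the boundary points on each level line of $\ell^\pm$ defines a smooth orientation reversing involution $\gamma^\pm$ of $\partial\Omega$. (At a critical point it is $s\mapsto-s$ in a Morse coordinate.) The \emph{chess billiard map} is
\[
b:=\gamma^+\circ\gamma^-.
\]
Identify $\partial\Omega$ with $\R/\Z$ and lift $b$ to $\R$. The class of $\lim_{j\to\infty}(b^j(x)-x)/j$ modulo $1$ is the \emph{rotation number} $\mathbf r(\lambda_0)$.

\begin{definition}\label{def:dioph}
A number $\alpha$, or its class modulo $1$, is \emph{Diophantine} if for some $c,\beta>0$ one has $|\alpha-p/q|\ge cq^{-2-\beta}$ for all $p\in\Z$ and $q\in\N$.
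\end{definition}

\subsection{Statements of results}
Let $\mu_{f,f}(A):=\|\mathbf 1_A(P)f\|^2_{H^{-1}}$ be the spectral measure of $f$. We prove both theorems of \cite{Li}. As in \cite{CL}, the profile $f$ need not have compact support in $\Omega$.

\begin{theorem}\label{thm:spectral}
Suppose that $\Omega$ is $\lambda_0$-simple and $\mathbf r(\lambda_0)$ is Diophantine. For every $f\in C^\infty(\overline\Omega)$ and $N>0$ there is a constant $C$ such that
\[
\mu_{f,f}\big((\lambda_0^2-\epsilon,\lambda_0^2+\epsilon)\big)\le C\epsilon^N\qquad\text{for all }\epsilon>0.
\]
\end{theorem}

\begin{theorem}\label{thm:energy}
Under the same hypotheses, for every $f\in C^\infty(\overline\Omega;\R)$ the solution of \eqref{eq:waves} satisfies $\sup_{t\in\R}\|u(t)\|_{H^1(\Omega)}<\infty$.
\end{theorem}

Both theorems follow once the Dirichlet problem for $P(\lambda_0)$ is solved in smooth functions. That amounts to splitting a function on $\partial\Omega$ into a $\gamma^+$-invariant part and a $\gamma^-$-invariant part. A coboundary of $b$ splits at sight:
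\begin{equation}\label{eq:key}
\psi-\psi\circ b=
\underbrace{(\psi+\psi\circ\gamma^+)}_{\gamma^+\text{-invariant}}
-\underbrace{(\psi\circ\gamma^++\psi\circ\gamma^+\circ\gamma^-)}_{\gamma^-\text{-invariant}}.
\end{equation}
The Diophantine condition makes every smooth function a coboundary up to a constant.

\subsection{Related mathematical work}
The link between the Dirichlet problem for the string equation and the map $b$ is due to John \cite{John}. Its solvability was studied further by Arnol'd \cite{Arnold} and Fokin \cite{Fokin}, among others. The proof in \cite{Li} uses layer potentials, a semiclassical calculus on the boundary and a limiting absorption principle.

The simplest earlier proof that we know is by Colin de Verdi\`ere and Li \cite{CL}. We keep its plan, which is to solve the stationary problem in $C^\infty(\overline\Omega)$ and iterate. Lemma~\ref{lem:even}, the double integration in Proposition~\ref{prop:solve} and the deductions in \S\ref{sec:evolution} come from that paper. We simplify it in two ways.

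\smallskip\noindent
1. To split a boundary function, \cite{CL} shows that $\gamma^\pm$ are reflections in the linearizing coordinate, deduces two zero mean conditions, and solves two normalized cohomological equations. It then uses uniqueness to check the sum and the symmetries of the solutions. We solve one equation, take any solution, and apply \eqref{eq:key}.

\smallskip\noindent
2. Both \cite{Li} and \cite{CL} quote the conjugation theorem of Herman \cite{Herman} and Yoccoz \cite{Yoccoz}, by far the deepest ingredient of \cite{CL}. We prove it. The three lemmas in our proof are forms of Yoccoz's estimates, surveyed in \cite{EFK}. The use of the Schwarzian derivative and of a point of least displacement is also taken from his proof. We shorten this stage by using only uniform bounds on derivatives, and by replacing his case distinction with Lagrange interpolation. Yoccoz then raises the regularity of the conjugacy step by step. We replace that whole stage with one estimate on iterated differences, a classical test for smoothness. This works because we can afford to lose any number of derivatives. For proofs aimed at sharp results in finite regularity, see \cite{KO,KT}.

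\subsection{Organization of the paper}\mbox{}

\noindent\textbf{\S\ref{sec:dyn}}: We state the conjugation theorem and solve the cohomological equation.

\noindent\textbf{\S\ref{sec:boundary}}: We solve the stationary problem using \eqref{eq:key}.

\noindent\textbf{\S\ref{sec:evolution}}: We deduce Theorems~\ref{thm:spectral} and~\ref{thm:energy}. A reader who grants the conjugation theorem, as the earlier proofs do, can stop here.

\noindent\textbf{\S\ref{sec:conj}}: We prove the conjugation theorem, independently of \S\S\ref{sec:boundary}--\ref{sec:evolution}.

\section{Dynamical preliminaries}\label{sec:dyn}

\begin{proposition}[Herman, Yoccoz]\label{prop:conj}
Let $b:\R\to\R$ be smooth, with $b'>0$, $b(x+1)=b(x)+1$ and Diophantine rotation number $\alpha$. Then there is a smooth $H:\R\to\R$ with $H'>0$ such that
\begin{equation}\label{eq:conj}
H(\theta+1)=H(\theta)+1,\qquad b(H(\theta))=H(\theta+\alpha).
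\end{equation}
\end{proposition}

The proof is in \S\ref{sec:conj}. Until then we assume the hypotheses of Theorem~\ref{thm:spectral}.

\begin{lemma}\label{lem:cohom}
Every $F\in C^\infty(\partial\Omega)$ can be written as $F=a+\psi-\psi\circ b$, with $a$ constant and $\psi\in C^\infty(\partial\Omega)$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:conj} gives a smooth coordinate $\theta\in\R/\Z$ on $\partial\Omega$ in which $b(\theta)=\theta+\alpha$. Take
\[
a=\widehat F(0),\qquad
\psi(\theta)=\sum_{l\ne0}\frac{\widehat F(l)}{1-e^{2\pi il\alpha}}\,e^{2\pi il\theta}.
\]
The numerators decay rapidly and $|1-e^{2\pi il\alpha}|\ge4c|l|^{-1-\beta}$, so $\psi$ is smooth.
\end{proof}

\section{Reduction to boundary}\label{sec:boundary}

We use Whitney's theorem \cite{Whitney}: a smooth even function of $s$ equals $G(s^2)$ near $s=0$, for some $G\in C^\infty(\R)$.

\begin{lemma}\label{lem:even}
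If $W\in C^\infty(\partial\Omega)$ is $\gamma^\pm$-invariant, then $W=h\circ\ell^\pm$ on $\partial\Omega$ for some $h\in C^\infty(\R)$.
\end{lemma}

\begin{proof}
By invariance, $W=h\circ\ell^\pm$ for a function $h$ on the interval $\ell^\pm(\partial\Omega)$. It is smooth at interior points, since these are regular values. Near a critical point, choose a Morse coordinate $s$, so that $\ell^\pm$ is a constant plus or minus $s^2$. Then $W$ is even in $s$, and Whitney's theorem extends $h$ smoothly past the corresponding endpoint. A cutoff completes the extension to $\R$.
\end{proof}

\begin{proposition}\label{prop:solve}
For every $f\in C^\infty(\overline\Omega)$ there is $u\in C^\infty(\overline\Omega)$ with $P(\lambda_0)u=f$ and $u|_{\partial\Omega}=0$.
\end{proposition}

\begin{proof}
In the coordinates $y_\pm=\ell^\pm(x)$ we have $P(\lambda_0)=4\partial_{y_+}\partial_{y_-}$. Extend $f$ smoothly to $\R^2$ and put $F=\frac14\int_0^{y_+}\!\int_0^{y_-}f$, so that $P(\lambda_0)F=f$. Lemma~\ref{lem:cohom}, identity \eqref{eq:key} and Lemma~\ref{lem:even} give $h_\pm\in C^\infty(\R)$ with
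\[
F=a+\psi-\psi\circ b=a+h_+(y_+)-h_-(y_-)\qquad\text{on }\partial\Omega.
\]
Take $u=F-a-h_+(y_+)+h_-(y_-)$.
\end{proof}

\section{Evolution problem}\label{sec:evolution}

The function $u$ of Proposition~\ref{prop:solve} lies in $H^1_0(\Omega)$. So $f_1:=\Delta u\in C^\infty(\overline\Omega)$ satisfies $(P-\lambda_0^2)f_1=P(\lambda_0)u=f$. Repeating this, we find for every $k\in\N$ a function $f_k\in C^\infty(\overline\Omega)$ with
\begin{equation}\label{eq:range}
f=(P-\lambda_0^2)^kf_k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Let $A=(\lambda_0^2-\epsilon,\lambda_0^2+\epsilon)$. By \eqref{eq:range} and the spectral theorem,
\[
\mu_{f,f}(A)=\|\mathbf 1_A(P)(P-\lambda_0^2)^kf_k\|_{H^{-1}}^2\le\epsilon^{2k}\|f_k\|_{H^{-1}}^2.
\]
For $\epsilon\le1$, take $2k\ge N$. For $\epsilon>1$, use the total mass $\|f\|^2_{H^{-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
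By \eqref{eq:range}, the solution of \eqref{eq:ode} is
\[
w(t)=\big(\cos\lambda_0t-\cos t\sqrt P\,\big)f_1.
\]
Hence $\|\nabla u(t)\|_{L^2}=\|w(t)\|_{H^{-1}}\le2\|f_1\|_{H^{-1}}$, and Poincar\'e's inequality finishes the proof.
\end{proof}

\section{Smooth conjugation}\label{sec:conj}

Let $b$ and $\alpha$ be as in Proposition~\ref{prop:conj}. We write $D$ for differentiation and $\|\cdot\|$ for the supremum norm on $\R$. The index $n$ is always large. Implied constants, and the threshold for $n$, may depend on $b$ and on the fixed integers $k,r,s$, but on nothing else.

\subsection{Closest returns}
Let $p_n/q_n$ be the convergents of $\alpha$. Put $\delta_n=q_n\alpha-p_n$ and $\alpha_n=|\delta_n|$. We need three classical results. For the first two, see \cite[Chapter~I]{MS} or \cite{Herman}.

\begin{itemize}
\item \emph{Continued fractions.} We have $\alpha_{n+1}<\alpha_n$, $\alpha_{n+2}\le\alpha_n/2$ and $q_{n+1}\alpha_n\le1$. The points $j\alpha$, $0\le j<q_{n+1}$, cut $\R/\Z$ into arcs with lengths in $[\alpha_n,2\alpha_n]$.
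\item \emph{Denjoy's theorem and inequality} \cite{Denjoy}. Since $\alpha$ is irrational, an increasing homeomorphism $H$ satisfies \eqref{eq:conj}. Moreover $\|\log Db^{q_n}\|\le V$, where $V$ is the variation of $\log b'$ over a period.
\item \emph{The Landau--Kolmogorov inequality} \cite{Kolmogorov}. For smooth periodic $v$, $s\ge1$ and $0\le r\le s$, we have $\|D^rv\|\lesssim\|v\|^{1-r/s}\|D^sv\|^{r/s}$.
\end{itemize}
Our task is to show that Denjoy's $H$ is smooth, with $H'>0$. The Diophantine condition gives $\alpha_{n+1}\ge cq_{n+1}^{-1-\beta}\ge c\alpha_n^{1+\beta}$, so that
\begin{equation}\label{eq:B}
\alpha_{n+1}\ge\alpha_n^B,\qquad B:=2+\beta.
\end{equation}
Define
\[
g_n:=b^{q_n}-p_n,\qquad m_n(x):=|g_n(x)-x|,\qquad M_n:=\max m_n,\qquad d_n:=\min m_n.
\]
We have $g_n(H(\theta))=H(\theta+\delta_n)$, so $m_n$ is positive, smooth and periodic. Also $M_n$ is the modulus of continuity of $H$ at $\alpha_n$, so it decreases to $0$. Finally, $H(\theta)-\theta$ is periodic, which gives
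\begin{equation}\label{eq:mean}
\int_0^1m_n(H(\theta))\,d\theta=\alpha_n.
\end{equation}

\subsection{Derivatives of the iterates}

\begin{lemma}\label{lem:deriv}
Let $\Lambda=e^VM_n^{1/2}/d_n$. For $r\ge1$ and $0\le j\le q_{n+1}$,
\begin{equation}\label{eq:deriv}
\|D^r\log Db^j\|\lesssim\Lambda^r,\qquad \|D^rm_{n+1}\|\lesssim\Lambda^{r-1}.
\end{equation}
\end{lemma}

\begin{proof}
1. Let $I$ be the interval between $x$ and $g_n(x)$. The intervals $b^i(I)$, $0\le i<q_{n+1}$, have lengths $m_n(b^ix)$. Their interiors are disjoint modulo $1$, because this is true for the rotation. So these lengths sum to at most $1$, and $\log Db^i=\sum_{l<i}\log b'\circ b^l$ oscillates by at most $V$ on $I$. The mean value theorem gives $Db^i(x)\le e^Vm_n(b^ix)/d_n$. Therefore
\begin{equation}\label{eq:squares}
\sum_{0\le i<q_{n+1}}(Db^i)^2\le\Lambda^2.
\end{equation}
In particular $\Lambda\ge1$, and $Db^i\le\Lambda$ for these $i$.

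\noindent
2. Put $\varphi_j=D\log Db^j$, and let $S=D\varphi_1-\frac12\varphi_1^2$ be the Schwarzian derivative of $b$. The chain rule for the Schwarzian reads
\begin{equation}\label{eq:schwarz}
D\varphi_j-\tfrac12\varphi_j^2=\sum_{0\le i<j}(S\circ b^i)(Db^i)^2.
\end{equation}
At a maximum of $|\varphi_j|$ we have $D\varphi_j=0$. So $\|\varphi_j\|^2\le2\|S\|\Lambda^2$ by \eqref{eq:squares}, which is the first bound in \eqref{eq:deriv} for $r=1$.

Assume that bound up to order $r$, for all $j\le q_{n+1}$. Differentiating $Db^i=\exp\log Db^i$, we get
\[
|D^{s+1}b^i|\lesssim\Lambda^sDb^i\le\Lambda^{s+1}\qquad(0\le s\le r,\ \ 0\le i<q_{n+1}).
\]
Hence $D^{r-1}$ of the $i$-th term in \eqref{eq:schwarz} is $\cO(\Lambda^{r-1}(Db^i)^2)$. By \eqref{eq:squares}, these terms sum to $\cO(\Lambda^{r+1})$. The induction hypothesis also gives $D^{r-1}(\varphi_j^2)=\cO(\Lambda^{r+1})$. Thus $D^r\varphi_j=\cO(\Lambda^{r+1})$, which closes the induction.

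The second bound follows by differentiating $Dg_{n+1}=\exp\log Db^{q_{n+1}}$, since $Dg_{n+1}\le e^V$.
\end{proof}

\subsection{Comparison of scales}

\begin{lemma}\label{lem:compare}
Let $\eta_n=M_n^{1/2}$. For each $k\ge2$ we have, uniformly on $\R$,
\[
\frac{m_{n+1}}{m_n}=(1+\cO(\eta_n))\frac{\alpha_{n+1}}{\alpha_n}+\cO(\eta_n^k).
\]
\end{lemma}

\begin{proof}
1. Write $\eta=\eta_n$ and $d=d_n$, so that $\Lambda d=e^V\eta$. Let $x_0$ be a minimum point of $m_n$. Then $Dg_n(x_0)=1$. The points $x_i=g_n^i(x_0)$ form a monotone sequence, and $d\le|x_{i+1}-x_i|\le e^{iV}d$ by Denjoy's inequality. Let $J$ be the closed interval between $x_0$ and $x_{k+2}$, and $J'$ the one between $x_1$ and $x_{k+1}$. Since $|J|\lesssim d$, Lemma~\ref{lem:deriv} gives
\[
Db^j=(1+\cO(\eta))Db^j(x_0)\quad\text{on }J,\qquad 0\le j\le q_{n+1}.
\]
For $j=q_n$ this says $Dg_n=1+\cO(\eta)$ on $J$, so $m_n=(1+\cO(\eta))d$ on $J$.

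If $y\in J'$, then $g_n(y)$ and $g_{n+1}(y)$ lie in $J$, because $|\delta_{n+1}|<|\delta_n|$. Both maps commute with $b^j$, so the mean value theorem yields
\begin{equation}\label{eq:transport}
m_\nu(b^jy)=(1+\cO(\eta))\,Db^j(x_0)\,m_\nu(y),\qquad\nu\in\{n,n+1\},\quad 0\le j\le q_{n+1}.
\end{equation}

\noindent
2. Taking $j=q_n$ in \eqref{eq:transport} shows that $m_{n+1}(x_i)=(1+\cO(\eta))m_{n+1}(x_1)$ for $1\le i\le k+1$. Interpolate $m_{n+1}$ at these $k+1$ points. They are $d$-separated and $|J'|\lesssim d$, so the Lagrange basis polynomials, whose sum is $1$, are $\cO(1)$ on $J'$. By \eqref{eq:deriv}, the interpolation error on $J'$ is $\cO(d^{k+1}\Lambda^k)=\cO(d\eta^k)$. Dividing by $m_n$, we obtain
\begin{equation}\label{eq:ratio}
\frac{m_{n+1}}{m_n}=(1+\cO(\eta))\rho+\cO(\eta^k),\qquad\rho:=\frac{m_{n+1}(x_1)}{d},
\end{equation}
on $J'$.

\noindent
3. The interval $H^{-1}(J')$ has length $k\alpha_n\ge2\alpha_n$. So the intervals $b^j(J')$, $0\le j<q_{n+1}$, cover $\R/\Z$. The factor $Db^j(x_0)$ in \eqref{eq:transport} cancels in the ratio, and therefore \eqref{eq:ratio} holds everywhere. By \eqref{eq:mean}, the ratio equals $\alpha_{n+1}/\alpha_n$ at some point. Evaluating \eqref{eq:ratio} there gives $\rho=(1+\cO(\eta))\alpha_{n+1}/\alpha_n+\cO(\eta^k)$, and the lemma follows.
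\end{proof}

\begin{lemma}\label{lem:uniform}
We have $\alpha_n\lesssim m_n\lesssim\alpha_n$ uniformly on $\R$.
\end{lemma}

\begin{proof}
1. We first show that $M_n\le\alpha_n^\sigma$ for some $\sigma>0$. Put $T=\alpha_{n+2}/\alpha_n$. Since $T\le\frac12$, we have $T\le T^{1/2}/\sqrt2$. Two applications of Lemma~\ref{lem:compare}, with $k\ge2B^2$, give
\begin{align*}
M_{n+2}&\le(1+\cO(\eta_n))TM_n+\cO(M_n^{1+k/2})\\
&\le\tfrac34T^{1/2}M_n+\tfrac14M_n^{B^2}\le\max\big(T^{1/2}M_n,\,M_n^{B^2}\big).
\end{align*}
Fix $n_0$ so that this bound, \eqref{eq:B} and $M_n<1$ hold for all $n\ge n_0$. Choose $\sigma\in(0,\frac12]$ with $M_n\le\alpha_n^\sigma$ for $n=n_0,n_0+1$. This inequality passes from $n$ to $n+2$, because $T^{1/2}\alpha_n^\sigma\le\alpha_{n+2}^\sigma$ and $\alpha_n^{B^2}\le\alpha_{n+2}$.

\noindent
2. Now $\eta_n\le\alpha_n^{\sigma/2}$, so $\sum\eta_n<\infty$. For $k\ge1+2B/\sigma$ we also have $\eta_n^{k-1}\le\alpha_n^B\le\alpha_{n+1}/\alpha_n$. With this $k$, Lemma~\ref{lem:compare} becomes
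\[
\frac{m_{n+1}}{\alpha_{n+1}}=(1+\cO(\eta_n))\frac{m_n}{\alpha_n}.
\]
Multiplying these relations from a fixed large index onward proves the lemma.
\end{proof}

\subsection{The high frequency estimate}
The map $g_{n+1}$ moves points by about $\alpha_{n+1}$, and we shall see that its displacement varies only on the much longer scale $\alpha_n^{3/4}$. This makes the iterated differences of $H$ very small.

\begin{proof}[Proof of Proposition~\ref{prop:conj}]
1. Put $v(x)=g_{n+1}(x)-x$, so that $v=\pm m_{n+1}$. Put also $L=\alpha_n^{-3/4}$ and $\tau=\alpha_{n+1}L\le1$. Lemma~\ref{lem:uniform} gives $\|v\|\lesssim\alpha_{n+1}$ and $\Lambda\lesssim\alpha_n^{-1/2}$. Hence $\|D^sv\|\lesssim\alpha_n^{-s/2}$ for $s\ge1$, by \eqref{eq:deriv}. Given $r\ge0$, take $s\ge\max(r,4B)$. The Landau--Kolmogorov inequality and \eqref{eq:B} yield
\begin{equation}\label{eq:v}
\|D^rv\|\lesssim\alpha_{n+1}^{1-r/s}\alpha_n^{-r/2}\le\alpha_{n+1}L^r.
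\end{equation}

\noindent
2. Define $e_0(x)=e^{2\pi ix}$ and
\[
e_{k+1}(x):=e_k(g_{n+1}(x))-e_k(x)=v(x)\int_0^1De_k\big(x+tv(x)\big)\,dt.
\]
We claim that
\begin{equation}\label{eq:diff}
\|D^re_k\|\lesssim\tau^kL^r\qquad\text{for all }k,r\ge0.
\end{equation}
This is clear for $k=0$. Assume it for some $k$ and all $r$. By \eqref{eq:v}, the $r$-th derivative of $x+tv(x)$ is $\cO(L^{r-1})$ for $r\ge1$. By the chain rule, the $r$-th derivative of the integrand is then $\cO(\tau^kL^{r+1})$ for $r\ge0$. The product rule and \eqref{eq:v} give $\|D^re_{k+1}\|\lesssim\alpha_{n+1}\tau^kL^{r+1}=\tau^{k+1}L^r$, as claimed.

\noindent
3. Let $E=e^{2\pi iH}$, a continuous periodic function. Since $g_{n+1}(H(\theta))=H(\theta+\delta_{n+1})$, the function $e_k\circ H$ is the $k$-th difference of $E$ with step $\delta_{n+1}$. Taking Fourier coefficients and using \eqref{eq:diff} with $r=0$, we find
\[
|e^{2\pi il\delta_{n+1}}-1|^k\,|\widehat E(l)|\lesssim(\alpha_{n+1}L)^k,\qquad l\in\Z.
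\]
For large $|l|$, choose $n$ with $\alpha_n^{-1}\le2|l|<\alpha_{n+1}^{-1}$. Then $|e^{2\pi il\delta_{n+1}}-1|\ge4|l|\alpha_{n+1}$ and $L\le(2|l|)^{3/4}$. Consequently
\[
|\widehat E(l)|\lesssim(L/|l|)^k\lesssim|l|^{-k/4}\qquad\text{for every }k.
\]
So $E$ is smooth, and hence so is $H$. Finally, Lemma~\ref{lem:uniform} gives
\[
H'(\theta)=\lim_{n\to\infty}\frac{m_n(H(\theta))}{\alpha_n}>0.\qedhere
\]
\end{proof}

\end{document}
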